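# The O(n) model on random maps via nested loops: a short derivation from Tutte's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot, Bouttier and Guitter showed that the resolvent of an $O(n)$ loop model on planar maps has one cut and obeys a linear functional equation, which they solved for loops with bending energy. We give a simpler proof of these results. The central step is the one-cut lemma for maps with unbounded face degrees. We deduce it from Tutte's equation alone, by observing that the square of a Wiener–Hopf factor must be a quadratic polynomial. No pointed maps, bijection with trees or deformation of the weights are needed. For loops with bending energy, a change of unknown then reduces the functional equation to a division of Fourier coefficients. This gives the non-generic critical line and the dense and dilute exponents.

## 1. Introduction

Since the work of Tutte [1], planar maps have been counted by deleting the root edge and solving the resulting equation. Maps decorated by loops were first counted by matrix integrals [2,3]. Borot, Bouttier and Guitter [4,5] reduced the second problem to the first by treating each outermost loop, together with its contents, as a single face. The main result of [5] is that the resolvent of the loop model has a single cut, on which it satisfies a linear functional equation, and that this equation can be solved for loops with bending energy.

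The analytic content of this result is the *one-cut lemma*. For bounded face degrees it is related to classical facts on algebraic series [6,7], but loops create faces of all degrees. In that setting, the proofs known to us start from the bijective enumeration of pointed maps.

- The proof in [5] takes the generating function of pointed maps from [8], where it comes from labelled trees. It integrates this function over a vertex weight, and shows by a separate argument that both ends of the cut move monotonically.
- Budd [9] reaches the one-cut form without the integration, but from the same bijective formula.
- Both assume that the *pointed* partition function is finite. That this follows from finiteness of the unpointed one is a further theorem [10].

The purpose of this paper is to remove all these ingredients. Let $W$ be the resolvent and $V$ the potential. Tutte's equation says that the Laurent series $(V'-2W)^2$ has no negative powers of $x$. Positivity of the weights gives a factorization
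$$V'-2W=(1-P)\cdot x(1-N),$$
where $P$ contains only non-negative powers and $N$ only negative ones. It follows that $x^2(1-N)^2$ has no negative powers. It is therefore a quadratic polynomial, and its roots are the ends of the cut.

Completing the square in Tutte's equation is classical, and so is the Wiener–Hopf factorization [11]. The series that we factorize describes the random walk introduced by Budd [9]. Its factorization was used by Budd [12] and Kammerer [13], who obtain $N$ from the known enumeration of pointed maps. Our observation is that $N$ can be identified with no such input. Contat and Curien [14] also extract a random walk directly from a positive catalytic equation, in the polynomial case and for another purpose.

To solve the model with bending energy, we keep the elliptic change of variable of [3,5] but choose an unknown without poles. The particular solution, the theta functions and the matching of Laurent expansions of [5,15] are then unnecessary. Fourier methods were applied earlier to the fully packed model by Gaudin and Kostov [16] and by Berestycki and Da Silva [17].

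The plan is as follows. Section 2 recalls the gasket decomposition (Section 2.1), then states the one-cut lemma and deduces the functional equation (Section 2.2). Section 3 specializes this equation to loops with bending energy and solves it. Section 4 derives the non-generic critical line and the exponents. Section 5, which can be read on its own, proves the one-cut lemma. Section 6 contains concluding remarks.

## 2. From nested loops to a functional equation

### 2.1. The gasket and its face weights

A *map with a boundary of length* $p$ is a rooted planar map whose external face has degree $p$. For $p=0$ it is a single vertex. Let $\mathcal F_p(g_1,g_2,\ldots)$ be the generating function of these maps, with a weight $g_k$ per inner face of degree $k$. All weights in this paper are non-negative.

A *loop configuration* is a set of disjoint simple cycles of the dual map which avoid the external face. The faces visited by a loop form its *ring*, which has an outer and an inner contour. We give a weight $g_k^{(0)}$ to each unvisited inner face of degree $k$, and a weight $n\,w_r$ to each loop with ring $r$. Let $F_p$ be the resulting partition function for boundary length $p$. The model is *well-defined* if all $F_p$ are finite, which we assume in Sections 2 to 4.

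Let $A_{k,k'}$ be the sum of $w_r$ over rings of outer length $k\ge1$ and inner length $k'\ge0$, rooted on the outer contour. Set $A(x,y)=\sum A_{k,k'}x^ky^{k'}$.

As in [4,5], cut a configuration along both contours of each outermost loop. The piece containing the boundary, called the *gasket*, is a map without loops. Mark one corner in each of its inner faces by a fixed rule. A face of degree $k$ either was an unvisited face, or was filled by a rooted ring of lengths $(k,k')$ surrounding a configuration with boundary length $k'$. Conversely, any choice of such fillings can be glued in at the marked corners, and weights multiply. Hence
$$F_p=\mathcal F_p(g_1,g_2,\ldots),\qquad g_k=g_k^{(0)}+n\sum_{k'\ge0}A_{k,k'}F_{k'}. \tag{2.1}$$
Each $g_k$ is finite, since a single $k$-gon contributes $g_k$ to $F_k$.

### 2.2. The equation for the resolvent

For any sequence of face weights, put
$$\mathcal W(x)=\sum_{p\ge0}\frac{\mathcal F_p}{x^{p+1}},\qquad V'(x)=x-\sum_{k\ge1}g_kx^{k-1}.$$
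In [5], the sequence is called *admissible* if pointed rooted maps have finite total weight. This implies $\mathcal F_2<\infty$. Indeed, by Tutte's equation (5.1), $\mathcal F_2-1=\sum_k g_k\mathcal F_k$ is the total weight of rooted maps. We shall prove the following in Section 5.

**• The one-cut lemma.** *Suppose that $\mathcal F_2<\infty$. There is a segment $I=[\gamma_-,\gamma_+]$, with $\gamma_-<\gamma_+$, having the following properties.*

*(a) We have $|\gamma_-|\le\gamma_+$, with equality if and only if $g_k=0$ for all odd $k$.*

*(b) The series $V'$ converges absolutely for $|x|\le\gamma_+$. The series $\mathcal W$ converges absolutely for $|x|\ge\gamma_+$ and diverges for $|x|<\gamma_+$.*

*(c) $\mathcal W$ extends to a bounded holomorphic function on $\mathbb C\setminus I$, continuous up to each side of $I$, and*
$$\mathcal W(x+i0)+\mathcal W(x-i0)=V'(x),\qquad x\in I. \tag{2.2}$$

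*(d) The spectral density $\rho(x)=\big(\mathcal W(x-i0)-\mathcal W(x+i0)\big)/2i\pi$ is positive inside $I$ and vanishes at both ends. More precisely, for some $c>0$,*
$$c\,(\gamma_+-|x|)\ \le\ \frac{\rho(x)}{\sqrt{(\gamma_+-x)(x-\gamma_-)}}\ \le\ \frac1\pi,\qquad \gamma_-<x<\gamma_+ . \tag{2.3}$$

By (2.1), the lemma applies to the resolvent $W(x)=\sum_pF_px^{-p-1}$ of the loop model. Write $V_0'(x)=x-\sum_kg_k^{(0)}x^{k-1}$. Inserting (2.1) into (2.2) gives the following.

**• The functional equation.** *The resolvent of every well-defined loop model has one cut $I$, on which*
$$W(x+i0)+W(x-i0)=V_0'(x)-n\sum_{k,k'}A_{k,k'}\,x^{k-1}F_{k'}. \tag{2.4}$$

The sum converges absolutely by (b). Suppose that $y\mapsto A(x,y)$ converges in a disc containing a contour around $I$. Since $F_{k'}=\frac1{2i\pi}\oint y^{k'}W(y)\,dy$, the sum then equals
$$\frac1{2i\pi x}\oint A(x,y)W(y)\,dy,$$
which is the form given in [5].

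## 3. Loops with bending energy: equations

### 3.1. The ring generating function

Now let the loops visit only triangles, each with weight $h>0$, and take $n>0$. A visited triangle faces outwards or inwards according to the contour that contains its uncrossed edge. Each pair of consecutive triangles facing the same way receives a weight $a\ge0$.

A rooted ring is a non-empty sequence of blocks, each made of one outward triangle and the inward triangles that follow it. Therefore
$$A(x,y)=\frac{x\sigma(y)}{1-x\sigma(y)},\qquad \sigma(y)=ah+\frac{h^2y}{1-ahy}.$$
Equivalently, $A=-x\,\partial_x\log\Delta$, where
$$\Delta(x,y)=(1-ahx)(1-ahy)-h^2xy=(1-ahy)\big(1-x\sigma(y)\big).$$

This covers the general symmetric one-pole model of [5], in which $\Delta$ is symmetric and affine in $x$. Indeed, if $\Delta=1-\alpha(x+y)+\alpha'xy$, then $\alpha=A_{1,0}$ and $\alpha^2-\alpha'=A_{1,1}$ are non-negative. We may call them $ah$ and $h^2$, except in the degenerate case where $A$ does not depend on $y$.

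By the symmetry of $\Delta$, we also have
$$\frac{A(x,y)}x=\frac{ah}{1-ahx}+\frac{y\,\sigma'(x)}{1-y\,\sigma(x)}.$$
The sum in (2.4) is thus
$$\frac{ah}{1-ahx}+\sigma'(x)\sum_{p\ge1}F_p\,\sigma(x)^{p-1}. \tag{3.1}$$
This power series has non-negative coefficients and converges at $\gamma_+$. By (b), this forces $ah\gamma_+<1$ and $\sigma(\gamma_+)\le1/\gamma_+$, that is,
$$\lambda_+\gamma_+\le1,\qquad\text{where }\lambda_\pm=(a\pm1)h. \tag{3.2}$$
The model is called *non-generic critical* when equality holds.

Put $s=1/\sigma$, so that $|s(x)|\ge\gamma_+$ on $I$. Since $\frac{ah}{1-ahx}+\frac{s'}s=\frac{s''}{2s'}$, substituting (3.1) into (2.4) gives
$$W(x+i0)+W(x-i0)-n\,s'(x)W(s(x))=V_0'(x)-\frac{n\,s''(x)}{2s'(x)},\qquad x\in I. \tag{3.3}$$
At a pole of $s$, this is understood by continuity. It is the one-pole equation of [5].

### 3.2. An unknown without poles

Set
$$z(x)=\frac{1-\lambda_+x}{1-\lambda_-x},\qquad \Pi(x)=(1-\lambda_+x)(1-\lambda_-x).$$
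We have $2\Delta=(1-\lambda_-x)(1-\lambda_-y)\big(z(x)+z(y)\big)$ and $\Delta(x,s(x))=0$. So $z(s(x))=-z(x)$, and $s$ is an involution. Since $z'/z=-2h/\Pi$, two successive differentiations give
$$\Pi(s(x))=s'(x)\Pi(x),\qquad \Pi(x)\frac{s''(x)}{2s'(x)}=\lambda_+\lambda_-\big(s(x)-x\big). \tag{3.4}$$

Define
$$\begin{aligned}
G_\pm(x)&=(1-\lambda_+x)\big[(1-\lambda_\pm x)W(x)+\lambda_\pm\big],\\
Q_\pm(x)&=(1-\lambda_+x)\big[(1-\lambda_\pm x)V_0'(x)+(2-n)\lambda_\pm\big].
\end{aligned}$$
The first bracket is $O(1/x)$ at infinity. Hence $G_\pm$ is bounded and holomorphic on the whole Riemann sphere minus $I$. Moreover,
$$G_\pm(x+i0)+G_\pm(x-i0)\pm n\,G_\pm(s(x))=Q_\pm(x),\qquad x\in I. \tag{3.5}$$
For the lower sign, multiply (3.3) by $\Pi$ and use (3.4). The upper sign follows from the identities $G_+=z\,(G_-+2h)$ and $Q_+=z\,(Q_-+2h(2-n))$.

### 3.3. Solution by Fourier transform

By (3.2), $z$ maps $I$ decreasingly onto an interval $[L_0,L]$ with $L_0\ge0$. We have $L_0=0$ exactly at non-generic critical points. We have $L=\infty$ only when $a=0$ and $\gamma_\pm=\pm1/h$. Define $x(v)$ by
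$$z(x(v))=\begin{cases}-L\,\mathrm{dn}(2K'v/\pi)&\text{if }L_0>0,\\ -L/\cosh v&\text{if }L_0=0,\ L<\infty,\\ -e^{-v}&\text{if }L_0=0,\ L=\infty.\end{cases}$$
Here dn is the Jacobi function with complementary modulus $L_0/L$ and quarter periods $K,K'$.

In each case, $x(v)$ commutes with complex conjugation, satisfies $x(v\pm i\pi)=s(x(v))$, and maps the strip $|\mathrm{Im}\,v|<\pi$ onto the sphere minus $I$. For real $t$, the point $\xi(t)=x(t\pm i\pi)$ lies in $I$, and the two edges of the strip reach it from opposite sides.

The functions $\varphi_\pm(v)=G_\pm(x(v))$ are therefore bounded and continuous on the closed strip, and holomorphic inside. With $q_\pm(t)=Q_\pm(\xi(t))$, equation (3.5) becomes
$$\varphi_\pm(t+i\pi)+\varphi_\pm(t-i\pi)\pm n\,\varphi_\pm(t)=q_\pm(t),\qquad t\in\mathbb R. \tag{3.6}$$

If $L_0>0$, these functions have period $2T=\pi K/K'$. Write $\varphi_-(v)=\sum_mc_me^{i\pi mv/T}$. Then (3.6) says that
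$$\Big(2\cosh\frac{\pi^2m}T-n\Big)c_m=\frac1{2T}\int_{-T}^Te^{-i\pi mt/T}q_-(t)\,dt. \tag{3.7}$$
This gives $G_-$, and hence $W$, in terms of $\gamma_\pm$. It does so for every $n<2$, and for any larger $n$ at which no bracket vanishes. The two equations for $\gamma_\pm$ are the values $G_-(1/\lambda_+)=0$ and $G_-(1/\lambda_-)=-2h$ imposed by the definition of $G_-$, namely
$$\varphi_-(T+i\pi/2)=0,\qquad \varphi_-(i\pi/2)=-2h.$$

If $L_0=0$, the factor $1-\lambda_+x$ makes $\varphi_\pm(v)=O(e^{-\mathrm{Re}\,v})$ as $\mathrm{Re}\,v\to+\infty$. We may then use the transform $\hat f(\kappa)=\int_{\mathbb R}e^{\kappa t}f(t)\,dt$, which is holomorphic for $0<\mathrm{Re}\,\kappa<1$. Shifting contours in (3.6) gives
$$(2\cos\pi\kappa\pm n)\,\hat\varphi_\pm(\kappa)=\hat q_\pm(\kappa),\qquad 0<\mathrm{Re}\,\kappa<1, \tag{3.8}$$
and $W$ follows by Fourier inversion.

## 4. Loops with bending energy: critical behaviour

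In this section $V_0'$ is a polynomial, and $n=2\cos\pi b$ with $0<b<1/2$.

### 4.1. Location of the non-generic critical points

The left side of (3.8) vanishes at $\kappa=b$ for the lower sign, and at $\kappa=1-b$ for the upper sign. Every non-generic critical point therefore satisfies
$$\hat q_-(b)=0,\qquad \hat q_+(1-b)=0. \tag{4.1}$$

These conditions are explicit. Both $q_\pm$ are polynomials without constant term in
$$u(t)=1-\lambda_+\xi(t)=\frac{(1-\eta)L}{\cosh t-\eta L},\qquad \eta=\frac{a-1}{a+1}, \tag{4.2}$$
or in $u(t)=2/(1+e^t)$ when $L=\infty$. The transforms of the powers of (4.2) are obtained by differentiating
$$\int_{\mathbb R}\frac{e^{\kappa t}\,dt}{\cosh t+\cos\theta}=\frac{2\pi\sin\kappa\theta}{\sin\theta\,\sin\pi\kappa}$$
with respect to $\cos\theta=-\eta L>-1$.

For triangulations, $V_0'(x)=x-gx^2$. With $\tilde g=g/\lambda_+$ and $B(u)=(1-u)-\tilde g(1-u)^2$, we find
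$$\begin{aligned}
\lambda_+q_-&=u(1-\eta+\eta u)B(u)+(2-n)\eta\lambda_+^2u,\\
\lambda_+q_+&=u^2B(u)+(2-n)\lambda_+^2u.
\end{aligned}$$
For every $a$, (4.1) is thus a pair of linear equations in $g/h$ and $h^2$. They describe the non-generic critical line, with $L$ as parameter.

As an example, take $a=1$. Then $u=L/\cosh t$ and $L=1-\gamma_-/\gamma_+$. The transforms $J_j$ of $\cosh^{-j}t$ are
$$J_1=\frac\pi{\cos(\pi\kappa/2)},\qquad J_2=\frac{\pi\kappa}{\sin(\pi\kappa/2)},\qquad J_{j+2}=\frac{j^2-\kappa^2}{j(j+1)}J_j .$$
Put $\tau=\sqrt{(2-n)/(2+n)}$ and $E=2bL-\tau\big(1+\tfrac12(1-b^2)L^2\big)$. Then (4.1) gives
$$E\,\frac gh=2(bL-\tau),\qquad E\,h^2=\frac{bL^2\big[6b+b(1-b^2)L^2-4\tau(1-b^2)L\big]}{48\sqrt{4-n^2}},$$
which is the parametrization in [5, Section 4.2].

### 4.2. Critical exponents

**• The four phases.** *There is $C>0$ such that $\rho(x)\sim C(\gamma_+-x)^\beta$ as $x\uparrow\gamma_+$, where $\beta$ is as follows.*

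- *If $\lambda_+\gamma_+<1$, then $\beta=1/2$ (non-critical) or $\beta=3/2$ (generic critical).*
- *If $\lambda_+\gamma_+=1$, the analytic continuation of $\hat q_-$ satisfies $\hat q_-(2-b)\le0$. We have $\beta=1-b$ (dense) if this inequality is strict, and $\beta=1+b$ (dilute) otherwise.*

Squeezing the contour onto the cut gives $F_p=\int_Ix^p\rho(x)\,dx$. The statement therefore implies
$$F_p\sim C'\,\gamma_+^p\,p^{-1-\beta},$$
with $p$ restricted to even values when $\gamma_-=-\gamma_+$. In particular, the dense and dilute exponents are $2-b$ and $2+b$.

Suppose first that $\lambda_+\gamma_+<1$. By (3.1), $V'$ converges beyond $\gamma_+$. The Laurent series $(V'-2W)^2$ has no negative powers (Section 5.3), so it is holomorphic near $\gamma_+$. It is non-negative to the right of $\gamma_+$, and equals $-4\pi^2\rho^2$ to the left. Its zero at $\gamma_+$ thus has odd order, and by (2.3) this order is $1$ or $3$.

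Suppose now that $\lambda_+\gamma_+=1$. The expressions for $u$ show that $q_-$ has bounded derivatives. For large $t$, it is a convergent series in $e^{-t}$ without constant term. Hence $(\partial_t+1)(\partial_t+2)(\partial_t+3)q_-$ is bounded, and is $O(e^{-4t})$ at $+\infty$. Its transform is $(1-\kappa)(2-\kappa)(3-\kappa)\hat q_-(\kappa)$. So $\hat q_-$ continues to $0<\mathrm{Re}\,\kappa<4$, with at most simple poles at $1,2,3$, and decays as $O(|\kappa|^{-3})$ in closed substrips.

Let $d(t)=\big(\varphi_-(t+i\pi)-\varphi_-(t-i\pi)\big)/2i\pi$. For $t>0$, the upper edge of the strip corresponds to $\xi(t)-i0$, so $d(t)=\Pi(\xi(t))\rho(\xi(t))$. By (3.8),
$$\hat d(\kappa)=-\frac{\sin\pi\kappa}\pi\,\frac{\hat q_-(\kappa)}{2\cos\pi\kappa-n}.$$
The sine cancels the poles at the integers. Moving the inversion contour from $\mathrm{Re}\,\kappa=1/2$ to $\mathrm{Re}\,\kappa=7/2$, we cross only $2-b$ and $2+b$, and obtain
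$$d(t)=-\frac{\hat q_-(2-b)\,e^{-(2-b)t}+\hat q_-(2+b)\,e^{-(2+b)t}}{2\pi^2}+O(e^{-7t/2}).$$
Both $\Pi(\xi(t))$ and $\gamma_+-\xi(t)$ are asymptotic to positive multiples of $e^{-t}$. If both coefficients vanished, we would have $\rho=O((\gamma_+-x)^{5/2})$, contradicting (2.3). The first non-zero one gives the stated exponent, and its sign is fixed by $\rho>0$.

## 5. Proof of the one-cut lemma

In this section the weights $g_k\ge0$ are arbitrary, subject to $\mathcal F_2<\infty$. The root edge of a map is either a bridge or borders an inner face. Deleting it gives Tutte's equation [1],
$$\mathcal F_m=\sum_{i=0}^{m-2}\mathcal F_i\mathcal F_{m-2-i}+\sum_{k\ge1}g_k\mathcal F_{m+k-2}\quad(m\ge1),\qquad \mathcal F_0=1. \tag{5.1}$$
This decomposition is the only fact about maps that we use.

### 5.1. An a priori bound

We first check that $\gamma=\limsup\mathcal F_p^{1/p}$ lies in $[1,\infty)$ and that all $\mathcal F_p$ are finite. Equation (5.1) gives $\mathcal F_{p+2}\ge\mathcal F_p$ and $\mathcal F_{2p+2}\ge\mathcal F_p^2$. In particular $\gamma\ge1$.

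If $g_k>0$ for some $k\ge3$, then also $\mathcal F_{2+2j(k-2)}\le g_k^{-2j}\mathcal F_2$. These three inequalities bound all $\mathcal F_p$ exponentially.

Otherwise only $g_1$ and $g_2$ are present, and $\mathcal F_2\ge1+g_2\mathcal F_2$ gives $g_2<1$. Restricting to maps with a bounded number of edges makes all terms finite and turns (5.1) into an inequality $\le$. By induction, $\mathcal F_p$ is at most the coefficient of $t^p$ in the power series $f$ solving $(1-g_2)(f-1)=t^2f^2+g_1tf$, which is analytic at $0$.

Now define a Laurent series $\nu(x)=\sum_j\nu_jx^j$ by
$$V'-2\mathcal W=x(1-\nu),\qquad\text{that is,}\qquad \nu_j=\begin{cases}g_{j+2}&j\ge-1,\\ 2\mathcal F_{-j-2}&j\le-2.\end{cases}$$
Note that $\nu_{-2}=2$. We claim that
$$\nu(\gamma)\le1. \tag{5.2}$$

Fix $\ell\ge2$ and $x>\gamma$. For $m>2\ell$, dropping terms in (5.1) gives $\mathcal F_m\ge\sum_{|j|\le\ell}\nu_j\mathcal F_{m+j}$. The tails $t_m=\sum_{p\ge m}\mathcal F_px^{-p}$ are finite and non-increasing, so
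$$t_m\ \ge\ \sum_{|j|\le\ell}\nu_jx^j\,t_{m+j}\ \ge\ \mu\,t_{m+\ell},\qquad \mu=\sum_{|j|\le\ell}\nu_jx^j.$$
Hence $\mathcal F_mx^{-m}\le t_m=O(\mu^{-m/\ell})$, which implies $\mu\le(x/\gamma)^\ell$. Letting $x\downarrow\gamma$ and then $\ell\to\infty$ proves (5.2).

We work from now on in the algebra of Laurent series $f=\sum f_jx^j$ with finite norm $\|f\|=\sum|f_j|\gamma^j$. By (5.2), it contains $\nu$, $V'$ and $\mathcal W$. On series with non-negative coefficients, the norm is additive and multiplicative.

### 5.2. The Wiener–Hopf factorization

There are series $P=\sum_{j\ge0}P_jx^j$ and $N=\sum_{j<0}N_jx^j$, with non-negative coefficients and norms at most $1$, such that
$$P+N=\nu+PN,\qquad\text{that is,}\qquad 1-\nu=(1-P)(1-N). \tag{5.3}$$
This is the factorization of random walk theory [11, Chapter XII]. We prove it by an iteration of the kind used to compute the factors numerically (see for instance [18]).

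Start from $P=N=0$. At each step, let the new $P$ and $N$ be the parts of $\nu+PN$ with non-negative and negative powers. By induction, all coefficients are non-negative and non-decreasing along the iteration. Suppose the current norms are $p,q\le1$, and call the next ones $p',q'$. By (5.2), $p'+q'\le1+pq$, and therefore
$$(1-p')+(1-q')\ge0,\qquad (1-p')(1-q')\ge p'q'-pq\ge0.$$
Two numbers with non-negative sum and product are non-negative, so $p',q'\le1$. Monotone convergence gives (5.3).

We have $P_0<1$, since otherwise $P=1$ and $\nu=1$. We also have $N_{-2}\ge\nu_{-2}=2$.

### 5.3. The square of the negative factor

Put $M=1-P$. This factor can be cancelled, in the following sense: *if $\|f\|<\infty$ and $Mf$ has no negative powers, then neither has $f$.*

Suppose that $f$ does have negative powers. The numbers $e_j=|f_j|\gamma^j$ tend to $0$ as $j\to-\infty$. So there is a smallest $j<0$ at which $e_j$ reaches its maximum over negative indices, and $e'=\max_{i<j}e_i$ is strictly less than $e_j$. But $f_j=\sum_{i\ge0}P_if_{j-i}$ and $\|P\|\le1$. Hence
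$$e_j\le P_0e_j+(1-P_0)e'<e_j,$$
a contradiction.

Equation (5.1) states precisely that $V'\mathcal W-\mathcal W^2$ has no negative powers. The same is then true of
$$V'^2-4(V'\mathcal W-\mathcal W^2)=(V'-2\mathcal W)^2=M^2D,\qquad D=x^2(1-N)^2 .$$
Cancelling $M$ twice shows that $D$ has no negative powers. Write $N=S/x+2R/x^2+\cdots$, where $S\ge0$ and $R\ge1$. Expanding the square, we conclude that
$$D=(x-S)^2-4R=(x-\gamma_-)(x-\gamma_+),\qquad \gamma_\pm=S\pm2\sqrt R. \tag{5.4}$$

### 5.4. The cut and the spectral density

By (5.4), $|\gamma_-|\le\gamma_+$, with equality if and only if $S=0$. Suppose all odd weights vanish. The face degrees of a map have even sum, so $\mathcal F_p=0$ for odd $p$. Then $\nu$ and all the iterates of Section 5.2 are even, and $S=0$.

Suppose instead that $g_k>0$ for some odd $k$. By (5.3), the coefficients $C_j$ of $P+N$ satisfy $C_{k-2}\ge g_k$, and $C_{j-2}\ge2R\,C_j$ for $j\ge0$. Hence $S=C_{-1}>0$. This proves (a).

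The series $x(1-N)$ is a holomorphic square root of $D$ for $|x|>\gamma$. The zeros of $D$ are simple, so $I=[\gamma_-,\gamma_+]$ lies in the disc $|x|\le\gamma$. Let $\sqrt D\sim x$ be the branch defined on $\mathbb C\setminus I$. It equals $x(1-N)$ outside the disc, and on its boundary by continuity. Thus, on the circle $|x|=\gamma$,
$$\mathcal W=\tfrac12\big(V'-M\sqrt D\,\big). \tag{5.5}$$
The left side is holomorphic outside the circle, and the right side is holomorphic inside it, away from $I$. Both are bounded and continuous up to the circle. By Morera's theorem they form one holomorphic function on $\mathbb C\setminus I$. Its expansion at infinity converges for $|x|>\gamma_+$, so $\gamma=\gamma_+$. This proves (b).

On $I$ we have $\sqrt D(x\pm i0)=\pm i\sqrt{-D(x)}$. Adding the two boundary values of (5.5) gives (c). Subtracting them gives
$$\rho(x)=\frac{M(x)}{2\pi}\sqrt{(\gamma_+-x)(x-\gamma_-)} .$$
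Finally, $\|P\|\le1$ gives $|P(x)-P_0|\le(1-P_0)|x|/\gamma$ on $I$. Hence
$$(1-P_0)\Big(1-\frac{|x|}\gamma\Big)\le M(x)\le2 .$$
This is (d), and the lemma is proved. ∎

Given $I$, equation (2.2) also characterizes $\mathcal W$ among functions that vanish at infinity and have the regularity in (c). The difference of two solutions changes sign across $I$, so its square is entire and vanishes at infinity.

## 6. Concluding remarks

The one-cut property follows from two features of Tutte's equation: its coefficients are non-negative, and it is quadratic. The first gives the factorization (5.3), and the second identifies one factor. The sign pattern of the other factor then gives the lower bound in (2.3). That bound is also what excludes exponents beyond the generic critical and dilute ones. Bounded and unbounded degrees, bipartite and non-bipartite maps, and critical and non-critical weights are all treated at once.

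As in [5], the results on loops are derived for a model assumed to be well-defined, and the critical line is obtained as a set of necessary conditions. The converse, that parameters satisfying these conditions give a well-defined model, is a separate question which we do not address. It was settled for the rigid model by Budd and Chen [12], and for fully packed triangulations in [17]. We have also left aside the twisting loop example and the remarks on weights that are not non-negative in [5].
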